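\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ip}{\Irr_{p'}}
\newcommand{\Iq}{\Irr_{q'}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Al}{\mathsf{A}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
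\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}

\begin{document}

\title{The It\^o--Michler theorem for two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Character degrees, Sylow normalizers, Hall subgroups}
\subjclass[2020]{20C15, 20C33, 20D20}

\begin{abstract}
We prove that the irreducible characters of $p'$-degree of a finite group $G$ coincide with those of $q'$-degree, for distinct primes $p$ and $q$, if and only if $G$ has an abelian Sylow $p$-subgroup and an abelian Sylow $q$-subgroup with the same normalizer. This removes all solvability hypotheses from a theorem of Navarro and Wolf. The case where $p$ does not divide $|G|$ is the It\^o--Michler theorem.
\end{abstract}

\maketitle

\section*{Introduction}

For a finite group $G$ and a prime $p$, we denote by $\Ip(G)$ the set of irreducible complex characters of $G$ of degree prime to $p$. Let $q$ be a second prime and set $\pi=\{p,q\}$. Giannelli, Schaeffer Fry and Vallejo \cite{GSV} proved that $\Ip(G)\cap\Iq(G)$ is never as small as it could be: it contains a non-principal character whenever $G\neq1$. Here we determine when this intersection is as large as it could be, that is, when $\Ip(G)=\Iq(G)$. If $p\nmid|G|$, the answer is given by the It\^o--Michler theorem \cite{Mic}: equality holds exactly when $G$ has a normal abelian Sylow $q$-subgroup. Our main result is the answer in general.

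\begin{thmA}
Let $G$ be a finite group and let $p\neq q$ be primes. Then $\Ip(G)=\Iq(G)$ if, and only if, there are abelian subgroups $P\in\Syl_p(G)$ and $Q\in\Syl_q(G)$ such that $\norm GP=\norm GQ$.
\end{thmA}

We call a group with such Sylow subgroups \emph{$\pi$-linked}. By Theorem A, the set of character degrees of $G$, even without multiplicities, decides whether $G$ is $\pi$-linked.

\smallskip

For groups that are both $p$-solvable and $q$-solvable, Theorem A follows from work of Navarro and Wolf \cite{NW}. They showed that in such groups $\Ip(G)\subseteq\Iq(G)$ if, and only if, $\norm GP\leq\norm GQ$ and $\cent{Q'}P=1$ for some Sylow subgroups $P$ and $Q$. Mart\'inez \cite{Mar} later removed the $p$-solvability. This one-sided statement is false in general. For instance, all the characters in $\Irr_{7'}(M_{22})$ have odd degree, although the Sylow $2$-subgroups of $M_{22}$ are self-normalizing. It is therefore somewhat unexpected that Theorem A has no exceptions.

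For arbitrary finite groups, the closest results concern principal blocks. Brauer's height zero conjecture for two primes \cite{MN,LWWZ} characterizes when a Sylow $p$-subgroup commutes with a Sylow $q$-subgroup. Navarro, Rizo and Schaeffer Fry \cite{NRS} proposed a version for height zero characters and proved it for simple groups, a result that we shall use. These statements carry no information about the normalizers.

\smallskip

There are many non-solvable $\pi$-linked groups. One example is the extension of $\PSL_2(3^q)$ by its field automorphisms, for $q\geq5$ and $p=2$. The simple examples are described by our second result. Let $S$ be a simple group of Lie type over $\mathbb{F}_r$ of order divisible by $pq$. We say that $\pi$ is \emph{toral} for $S$ if $p$ and $q$ are odd and prime to $r$, and exactly one cyclotomic factor $\Phi$ of the order polynomial of $S$ has $\Phi(r)$ divisible by $p$ or by $q$. (See Section 3 for the Suzuki and Ree groups.)

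\begin{thmB}
Let $S$ be a non-abelian simple group of order divisible by $pq$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Ip(S)=\Iq(S)$.
\item[(b)] For some $p$-subgroup $X$ and some $q$-subgroup $Y$ of $\Aut(S)$, the $X$-invariant members of $\Ip(S)$ are exactly the $Y$-invariant members of $\Iq(S)$.
\item[(c)] $S$ is $\pi$-linked.
\item[(d)] $S=J_1$ and $\pi=\{3,5\}$, or $S$ is of Lie type and $\pi$ is toral for $S$.
\end{enumerate}
If these conditions hold, then $\Ip(\hat S)=\Iq(\hat S)$ for the universal covering group $\hat S$ of $S$.
\end{thmB}

Our proofs depend on the Classification of Finite Simple Groups, and on the strong form of the McKay conjecture proved by Cabanes and Sp\"ath \cite{CS}. The obvious counting argument is not available, since the McKay conjecture for sets of primes fails even for groups with a cyclic Hall subgroup (see \cite{NS}). The main difficulty, however, lies in Clifford theory. A subgroup of $\pi'$-index in a $\pi$-linked group need not have a Hall $\pi$-subgroup, as $\Al_5<\SL_2(16)$ shows for $\pi=\{3,5\}$. Such subgroups occur as inertia groups, which forces us to consider projective characters, and for these the analogue of Theorem A is false: the faithful irreducible characters of $6.\Al_7$ have degrees $6$, $24$ and $36$, all prime to $35$ (compare \cite{BNOT}). We overcome this with a determinant condition, satisfied by the composition factors of every subgroup of $\pi'$-index in a $\pi$-linked group, which rules out all examples of this kind.

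Theorem A extends at once to larger sets of primes.

\begin{corC}
Let $G$ be a finite group and let $\sigma$ be a set of at least two primes. Every irreducible character degree of $G$ is divisible by all or by none of the primes in $\sigma$ if, and only if, $G$ has an abelian Hall $\sigma$-subgroup whose Sylow $\ell$-subgroups, for $\ell\in\sigma$, all have the same normalizer in $G$.
\end{corC}

In Section 1 we deduce Theorem A and Corollary C from Theorem B and from a result on covering groups, Theorem \ref{thm:covers}. Theorem B is proved in Section 2 for alternating and sporadic groups, and in Section 3 for groups of Lie type. Section 4 contains the determinant condition and the proof of Theorem \ref{thm:covers}.

\section{On Theorem A and Corollary C}

Throughout the paper, $p\neq q$ are primes and $\pi=\{p,q\}$. Our notation for characters follows \cite{Isa}, and $k(G)=|\Irr(G)|$. We start with the two main external results. The first is \cite[Theorem B]{CS}, transferred to an arbitrary overgroup by \cite[Theorem 10.18]{Nav}; see also \cite{Ros}.

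\begin{thm}[Cabanes, Sp\"ath]\label{thm:CS}
Let $N\nor G$, $P_0\in\Syl_p(N)$ and $M=\norm G{P_0}$. There is an $M$-equivariant bijection $\theta\mapsto\theta'$ from $\Ip(N)$ onto $\Ip(M\cap N)$ such that $\theta$ and $\theta'$ lie over the same character of $\zent N$, and the character triples $(G_\theta,N,\theta)$ and $(M_\theta,M\cap N,\theta')$ are isomorphic.
\end{thm}

\begin{thm}[{\cite[Theorem 2.1]{KS}}]\label{thm:KS}
If $G$ has abelian Sylow $p$-subgroups and $\mathbf{O}_{p'}(G)=1$, then $\mathbf{O}^{p'}(G)$ is the direct product of an abelian $p$-group and non-abelian simple groups.
\end{thm}

We use Theorem \ref{thm:KS} mostly in the following form. Let $P\in\Syl_p(G)$ be abelian, let $Z$ be a central $p'$-subgroup of $G$, and let $L/Z$ be a non-abelian chief factor of order divisible by $p$. Then $P$ induces inner automorphisms on $L/Z$. A $p$-element centralizing $L/Z$ centralizes $L$, and so
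\begin{equation}\label{eq:inner}
LP=L\times\cent PL .
\end{equation}
We also need Wielandt's theorem \cite{Wie}: if $G$ has a nilpotent Hall $\pi$-subgroup $H$, then every $\pi$-subgroup of $G$ lies in a conjugate of $H$.

If $P$ and $Q$ are as in Theorem A, then they normalize each other. Hence $PQ$ is an abelian Hall $\pi$-subgroup, and $Q$ is the only Sylow $q$-subgroup of $\norm GP$.

\begin{lem}\label{lem:linked}
Let $G$ be $\pi$-linked, with $P$ and $Q$ as in Theorem A. Then the following groups are $\pi$-linked: the subgroups of $G$ containing $PQ$, the quotients of $G$, the central extensions of $G$ by $\pi'$-groups, and the composition factors of $G$ of order divisible by $pq$.
\end{lem}

\begin{proof}
The first claim is clear. The next two hold because Sylow normalizers map onto Sylow normalizers in quotients, and contain the centre. For the last, we may assume that the composition factor is a direct factor of a minimal normal subgroup $N$. By \eqref{eq:inner},
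$\norm N{P\cap N}=\norm NP=\norm NQ=\norm N{Q\cap N}$.
\end{proof}

\begin{lem}\label{lem:clifford}
Let $N\nor G$, $P\in\Syl_p(G)$ and $Q\in\Syl_q(G)$.
\begin{enumerate}
\item[(i)] A $P$-invariant $\theta\in\Ip(N)$ lies under a member of $\Ip(G)$ if, and only if, it extends to $NP$.
\item[(ii)] If $\theta\in\Irr(N)$ is $G$-invariant and extends to $NP$ and to $NQ$, then $(G,N,\theta)$ is isomorphic to a triple $(G^*,Z,\lambda)$ in which $Z$ is a central $\pi'$-subgroup of $G^*$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\hat\theta$ extends $\theta$ to $NP$, then $\hat\theta^G$ has $p'$-degree, and hence so has one of its irreducible constituents. Conversely, let $\chi\in\Ip(G|\theta)$. The restriction to $NP$ of its Clifford correspondent has a constituent of $p'$-degree, and this extends $\theta$ by \cite[Corollary 11.29]{Isa}. In (ii), the class in $H^2(G/N,\mathbb{C}^\times)$ attached to $\theta$ is trivial on the Sylow $p$- and $q$-subgroups. So it is represented by a cocycle of $\pi'$-order, which defines $G^*$.
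\end{proof}

The next lemma is Theorem A for groups with a normal complement to an abelian Sylow $q$-subgroup.

\begin{lem}\label{lem:coprime}
Let $G=K\rtimes Q$, where $K$ is a $q'$-group and $Q$ is an abelian $q$-group. Then $\Ip(G)=\Iq(G)$ if, and only if, $G$ is $\pi$-linked.
\end{lem}

\begin{proof}
The characters of $G$ over $\varphi\in\Irr(K)$ have degree $|Q:Q_\varphi|\varphi(1)$. So $\Ip(G)=\Iq(G)$ if, and only if, $\Ip(K)$ equals the set $\Irr_Q(K)$ of $Q$-invariant characters. Let $C=\cent KQ$, so that $\norm GQ=C\times Q$. By the Glauberman correspondence, $|\Irr_Q(K)|=k(C)$.

Suppose that $\Ip(K)=\Irr_Q(K)$, and choose a $Q$-invariant $P\in\Syl_p(K)$. By Theorem \ref{thm:CS}, $Q$ fixes every irreducible character of $A=\norm KP/P'$, and hence every conjugacy class of $A$. Each class has $q'$-size, so it meets $\cent AQ$. Since $A$ is not the union of the conjugates of a proper subgroup, $\cent AQ=A$. By coprime action, $Q$ centralizes $P$, and then $\norm KP$. Thus $\norm KP\leq C$, and the McKay equality for $K$ and for $C$ gives
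$$|\Ip(C)|=|\Ip(K)|=k(C).$$
By the It\^o--Michler theorem, $P$ is abelian and normal in $C$. Hence $\norm GP=C\times Q=\norm GQ$.

Conversely, suppose that $P$ is abelian and $\norm GP=\norm GQ$. Then $\norm KP=C$ is centralized by $Q$. By Theorem \ref{thm:CS}, $\Ip(K)$ is a subset of $\Irr_Q(K)$ of size $|\Ip(C)|=k(C)$, so the two sets agree.
\end{proof}

The following result controls inertia groups. It is the only place where Theorem \ref{thm:covers} is used.

\begin{prop}\label{prop:hall}
Let $(U,N,\theta)$ be a character triple such that $U/N$ is isomorphic to a quotient of a subgroup of $\pi'$-index in a $\pi$-linked group. If $\Ip(U|\theta)=\Iq(U|\theta)\neq\emptyset$, then $U/N$ has a Hall $\pi$-subgroup.
\end{prop}

\begin{proof}
We use induction on $|U:N|>1$. As $\theta$ has $\pi'$-degree, Lemma \ref{lem:clifford} allows us to assume that $N$ is a central $\pi'$-subgroup. Then $U$ has abelian Sylow $p$- and $q$-subgroups. Let $L/N$ be a chief factor of $U$.

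We claim that $L/N$ has a nilpotent Hall $\pi$-subgroup. This is clear unless $L/N$ is a direct power of a non-abelian simple group $T$ of order divisible by $pq$. In that case, \eqref{eq:inner} and L 1.4(i) show that every member of $\Ip(L|\theta)$ lies under a member of $\Ip(U|\theta)$, and so has $q'$-degree. By symmetry, $\Ip(L|\theta)=\Iq(L|\theta)$. The group $L$ is a central product of $N$ and quasi-simple groups $X_i$. Write $\theta_i$ for the restriction of $\theta$ to $\zent{X_i}\leq N$. The members of $\Irr(L|\theta)$ are the products of members of the sets $\Irr(X_i|\theta_i)$, and each of these sets contains characters of $p'$-degree and characters of $q'$-degree. Hence $\Ip(X_1|\theta_1)=\Iq(X_1|\theta_1)$, and the claim follows from Theorem \ref{thm:covers}.

Now let $\varphi\in\Irr(L)$ lie under some member of $\Ip(U|\theta)$. Then $U_\varphi$ has $\pi'$-index in $U$. By the Clifford correspondence, $(U_\varphi,L,\varphi)$ satisfies our hypotheses, so $U_\varphi/L$ has a Hall $\pi$-subgroup $A/L$. If $B/N$ is a nilpotent Hall $\pi$-subgroup of $L/N$, then $A=L\norm AB$ by Wielandt's theorem. The Schur--Zassenhaus theorem provides a complement $H/B$ to $\norm LB/B$ in $\norm AB/B$, and $H/N$ is a Hall $\pi$-subgroup of $U/N$.
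\end{proof}

\begin{proof}[Proof of Theorem A]
Assume first that $G$ is $\pi$-linked, and write $H=PQ$. Let $Z=\mathbf{O}_{\pi'}(\zent G)$. We show by induction on $|G:Z|$ that $\Ip(G)=\Iq(G)$. We may assume that $Z<G$. Let $L/Z$ be a chief factor of $G$ and let $K=LH$, which is $\pi$-linked.

We claim that $\Ip(K)=\Iq(K)$. If $q\nmid|L|$, then $K=LP\rtimes Q$ and Lemma \ref{lem:coprime} applies; the case $p\nmid|L|$ is symmetric. Otherwise $L/Z\cong S^t$, where $S$ is simple of order divisible by $pq$, and $S$ is $\pi$-linked by Lemma \ref{lem:linked}. Here $K=L\times\cent HL$ by \eqref{eq:inner}, and $L$ is a quotient of $Z\times\hat S^t$. So the claim follows from Theorem B.

Let $\chi\in\Ip(G)$. Some irreducible constituent of $\chi_K$ has $p'$-degree, and hence $\pi'$-degree. As $K/L$ is a $\pi$-group, it restricts to some $\theta\in\Irr(L)$. Thus $U=G_\theta$ contains $K$, and $\theta$ extends to $K$. By Lemma \ref{lem:clifford}(ii), $(U,L,\theta)$ is isomorphic to a triple $(U^*,Z^*,\lambda)$ with $Z^*$ a central $\pi'$-subgroup, and $U^*$ is $\pi$-linked by Lemma \ref{lem:linked}. We have
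$$\chi(1)=|G:U|\,\theta(1)\,\eta(1)$$
for some $\eta\in\Ip(U^*)$. Since $|U^*:Z^*|<|G:Z|$, induction shows that $q\nmid\eta(1)$. Hence $\chi\in\Iq(G)$. The reverse inclusion follows by symmetry.

\smallskip

Assume now that $\Ip(G)=\Iq(G)$. We show by induction on $|G|>1$ that $G$ is $\pi$-linked. Let $N$ be a minimal normal subgroup of $G$. The hypothesis passes to $G/N$, which is therefore $\pi$-linked. Let $K/N$ be an abelian Hall $\pi$-subgroup of $G/N$, and let $P\in\Syl_p(K)$ and $Q\in\Syl_q(K)$. Then $PN/N$, $QN/N$ and $K/N$ have the same normalizer in $G/N$.

\smallskip
\emph{Step 1. $\Ip(K)=\Iq(K)$.}

Let $\varphi\in\Ip(K)$ lie over $\theta\in\Irr(N)$. As $K/N$ is abelian, $\theta$ is $P$-invariant. By Lemma \ref{lem:clifford}(i), it extends to $NP$ and lies under a member of $\Ip(G)$, which has $\pi'$-degree. So $\theta$ has $\pi'$-degree, $U=G_\theta$ has $\pi'$-index, and $\Ip(U|\theta)=\Iq(U|\theta)\neq\emptyset$. By Proposition \ref{prop:hall}, $U/N$ has a Hall $\pi$-subgroup, which we may choose to contain $PN/N$. It is abelian by Wielandt's theorem, so it normalizes $PN/N$ and must equal $K/N$. Hence $\theta$ is $K$-invariant, and it extends to $NQ$ by Lemma \ref{lem:clifford}(i). Then $\theta$ extends to $K$ by \cite[Corollary 11.31]{Isa}. By Gallagher's theorem, $\varphi(1)=\theta(1)$ is prime to $q$. The reverse inclusion is symmetric.

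\smallskip
\emph{Step 2. We may assume that $G=K$ and that $pq$ divides $|N|$.}

If $K<G$, then by induction we can choose $P$ and $Q$ abelian with $\norm KP=\norm KQ$. The group $\norm GP$ normalizes $K$, hence $\norm KP$, and hence $Q$. By symmetry, $\norm GP=\norm GQ$. So let $G=K$. If $q\nmid|N|$, then $G=NP\rtimes Q$ with $Q$ abelian, and we are done by Lemma \ref{lem:coprime}. The case $p\nmid|N|$ is the same.

\smallskip
\emph{Step 3. $N$ is $\pi$-linked and $\Ip(N)=\Iq(N)$.}

Now $N$ is a direct power of a non-abelian simple group $S\nor N$ of order divisible by $pq$. Let $\alpha\in\Ip(S)$ be $\norm PS$-invariant. The product of the $P$-conjugates of $\alpha$ with the principal characters of the remaining factors is a $P$-invariant character $\theta\in\Ip(N)$. Since $N$ is perfect, $\theta$ extends to $NP$ by \cite[Corollary 8.16]{Isa}. So it lies under a character of $G$ of $\pi'$-degree. As $G/N$ is abelian, $\theta$ is $Q$-invariant. Therefore $\alpha$ is $\norm QS$-invariant and has $q'$-degree. By symmetry, $S$ satisfies condition (b) of Theorem B, and so it satisfies (a) and (c).

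\smallskip
\emph{Final step.}

Choose abelian $P_0\in\Syl_p(N)$ and $Q_0\in\Syl_q(N)$ with the same normalizer $N_1$ in $N$. Then $M=\norm G{P_0}=\norm G{Q_0}$ is a proper subgroup of $\pi'$-index, and $G=NM$. By It\^o's theorem, all irreducible characters of $N_1$ have $\pi'$-degree. Let $\psi\in\Irr(M)$. In the notation of Theorem \ref{thm:CS}, $\psi$ lies over $\theta'$ for some $\theta\in\Ip(N)$. By that theorem and the Clifford correspondence, there is $\chi\in\Irr(G|\theta)$ with
$$\chi(1)/\theta(1)=\psi(1)/\theta'(1).$$
Both $\theta(1)$ and $\theta'(1)$ are $\pi'$-numbers. So $\psi(1)$, like $\chi(1)$, is divisible by both $p$ and $q$ or by neither. By induction, $M$ is $\pi$-linked. The normalizer in $G$ of a Sylow $p$-subgroup of $M$ normalizes $P_0$, and so lies in $M$. The same holds for $q$, and therefore $G$ is $\pi$-linked.
\end{proof}

\begin{proof}[Proof of Corollary C]
The ``if'' part is immediate from Theorem A. For the converse, fix $p\in\sigma$ and $P\in\Syl_p(G)$. By Theorem A, for every $\ell\in\sigma$ there is an abelian Sylow $\ell$-subgroup of $G$ with normalizer $\norm GP$. These subgroups are normal in $\norm GP$, so their product is an abelian Hall $\sigma$-subgroup.
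\end{proof}

\section{Alternating and Sporadic Groups}

From now on we assume that $p<q$. Data on individual groups are taken from \cite{Atl}, and the Tits group is counted among the sporadic groups. We need two known results. The first is a special case of \cite[Theorem E, Propositions 4.2 and 4.3]{NRS}.

\begin{thm}\label{thm:NRS}
Let $G$ be a non-abelian simple group or a symmetric group, of order divisible by $pq$. If $\Ip(G)=\Iq(G)$, then $G$ has a nilpotent Hall $\pi$-subgroup.
\end{thm}

\begin{thm}[{\cite[Propositions 3.2--3.5]{MN}}]\label{thm:MN}
Let $S$ be a simple group of order divisible by $pq$ with a nilpotent Hall $\pi$-subgroup. Then $S$ is not alternating. If $S$ is sporadic, then $(S,\pi)$ is $(J_1,\{3,5\})$ or $(J_4,\{5,7\})$. If $S$ is of Lie type, then $p$ and $q$ are odd and different from the defining characteristic, and the corresponding group of simply connected type has abelian Sylow $p$- and $q$-subgroups.
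\end{thm}

\begin{cor}\label{cor:sym}
If $n\geq p$ and $\Ip(\Sy_n)=\Iq(\Sy_n)$, then $n=p\leq3$.
\end{cor}

\begin{proof}
If $q\leq n$, then $\Sy_n$ has no nilpotent Hall $\pi$-subgroup, by Theorem \ref{thm:MN} for $n\geq5$ and by inspection otherwise. So $q>n$ by Theorem \ref{thm:NRS}. By the It\^o--Michler theorem, $\Sy_n$ has a normal Sylow $p$-subgroup, and the result follows.
\end{proof}

\begin{prop}\label{prop:altspor}
Theorem B holds if $S$ is sporadic or $S=\Al_n$ with $n\geq7$.
\end{prop}

\begin{proof}
The group $J_1$ has trivial Schur multiplier and character degrees $1$, $56$, $76$, $77$, $120$, $133$ and $209$. Its Sylow $3$- and $5$-subgroups have a common normalizer $\Sy_3\times D_{10}$. So (d) implies all the other assertions, and (a) trivially implies (b). In $J_4$, the centralizer $C_7\times\Sy_5$ of a Sylow $7$-subgroup has no normal Sylow $5$-subgroup. Hence (c) implies (d) by Theorem \ref{thm:MN}.

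Assume (b), and recall that $|\mathrm{Out}(S)|\leq2$. If $X$ consists of inner automorphisms, then (a) holds. Then (d) follows from Theorems \ref{thm:NRS} and \ref{thm:MN}, because $J_4$ has an irreducible character of degree $1187145=3^2\cdot5\cdot23\cdot31\cdot37$.

Otherwise $p=2$, and $\Iq(S)$ is the set of $\Aut(S)$-invariant characters of odd degree. If $S=\Al_n$, it follows that $\Irr_{2'}(\Sy_n)=\Iq(\Sy_n)$, contrary to Corollary \ref{cor:sym}. So $S$ is sporadic. The pair $(S,q)=(M_{22},7)$ is excluded by the unique character of degree $21$. For all other pairs, the principal $q$-block of $S$ contains a character of even degree \cite{GMV}. If the Sylow $q$-subgroups are abelian, this character has $q'$-degree by \cite{KM}, a contradiction. The remaining cases are listed below, each with an even character degree that is prime to $q$.
$$\begin{array}{c|cccccc}
S&M_{12}&J_2&HS&J_3&McL&He\\
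q&3&3&5&3&3,5&3,7\\
\text{degree}&16&14&22&646&22&680\\ \hline
S&Suz&O'N&Fi_{22}&HN&Fi_{24}'&{}^2F_4(2)'\\
q&3&7&3&3,5&3,7&3\\
\text{degree}&364&10944&3080&3344&249458&26
\end{array}$$
This contradiction completes the proof.
\end{proof}

\section{Groups of Lie Type}

\subsection*{Background}
In this section $S=G/\zent G$ has order divisible by $pq$, where $G=\bG^F$ is a group of simply connected type over $\mathbb{F}_r$. We regard $\Al_5$, $\Al_6$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(5)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. A superscript $\eps=\pm1$ indicates the untwisted or the twisted form. We refer to \cite{GM,MT} for the general theory and to \cite[Chapter 13]{Car} for the degrees of unipotent characters.

Let $G^*$ be the dual group. The characters in the Lusztig series $\cE(G,s)$ of a semisimple element $s\in G^*$ correspond to the unipotent characters $\psi$ of $\cent{G^*}s$, with
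\begin{equation}\label{eq:jordan}
\chi(1)=|G^*:\cent{G^*}s|_{r'}\,\psi(1).
\end{equation}
The central character of $\chi$ depends only on the coset $s[G^*,G^*]$, and $[G^*,G^*]$ has index $|\zent G|$ in $G^*$ (see \cite[Lemma 2.2]{Ma07}).

Suppose that $G$ is not a Suzuki or Ree group. For an odd prime $\ell\nmid r$ dividing $|G|$, let $d=d_\ell$ be the order of $r$ modulo $\ell$. Thus $\ell$ divides $\Phi_m(r)$ if, and only if, $m=d\ell^i$ for some $i\geq0$. Let $\bT_d$ be a Sylow $d$-torus, $\bL_d$ its centralizer, and $W_d=\norm G{\bT_d}/\bL_d^F$. We use the following facts.

\begin{enumerate}
\item[(F1)] The Sylow $\ell$-subgroups of $G$ are abelian if, and only if, $\Phi_d$ is the only cyclotomic factor of the order polynomial whose value is divisible by $\ell$. This happens if, and only if, $\ell\nmid|W_d|$. In that case $\bT_d^F$ contains a Sylow $\ell$-subgroup of $G$, whose normalizer is $\norm G{\bT_d}$. See \cite[Proposition 2.2]{Ma14}, \cite[Section 25]{MT} and \cite[Theorem 5.14]{Ma07}.
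\item[(F2)] In a group of any isogeny type, a semisimple element centralizing a Sylow $\ell$-subgroup centralizes a Sylow $d$-torus \cite[Theorem 5.9]{Ma07}.
\item[(F3)] The unipotent characters $\gamma_\varphi$ in the $d$-Harish-Chandra series of $(\bL_d,1)$ are labelled by $\varphi\in\Irr(W_d)$, independently of $\ell$. The degree of $\gamma_\varphi$ is prime to $\ell$ if, and only if, that of $\varphi$ is \cite[Corollary 6.6]{Ma07}.
\item[(F4)] Unipotent characters are characters of $S$. They are fixed by all automorphisms of odd order, except possibly those involving triality in $D_4(r)$. In types $A^\eps$ and $E_6^\eps$ they are fixed by $\Aut(S)$ \cite[Theorem 2.5]{Ma08}.
\end{enumerate}

For the Suzuki and Ree groups, the values $\Phi(r)$ are understood to be those of the numbers
$$r\pm1,\quad r\pm\sqrt{2r}+1,\quad r\pm\sqrt{3r}+1,\quad r^2-r+1,\quad r^2\pm\sqrt{2r^3}+r\pm\sqrt{2r}+1$$
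that occur in the order formula. With one exception, an odd prime $\ell\nmid r$ dividing $|G|$ divides exactly one of them. The centralizer of a Sylow $\ell$-subgroup is then the corresponding Sylow torus, and the two have the same normalizer (see \cite[Section 8]{Ma07}). The exception is $\ell=3$ in ${}^2F_4(r)$, where the centralizer of a Sylow $3$-subgroup has order $3$.

\subsection*{Main Results}
We first show that toral pairs have the required properties.

\begin{lem}\label{lem:toral}
Suppose that $\pi$ is toral for $S$. Then $S$ is $\pi$-linked, $G$ is its universal covering group, and $\Ip(G)=\Iq(G)$. Moreover, for $P\in\Syl_p(S)$, the group $\norm SP/\cent SP$ is generated by elements of order dividing $q-1$, and the same holds with $p$ and $q$ interchanged.
\end{lem}

\begin{proof}
Let $\bT$ be a Sylow $\Phi$-torus, where $\Phi(r)$ is divisible by $pq$. Then $\bT^F$ contains Sylow $p$- and $q$-subgroups of $G$, both with normalizer $\norm G{\bT}$. So $S$ is $\pi$-linked. The order formulas show that $p$ and $q$ are good primes not dividing $|\zent G|$, and that the groups with an exceptional Schur multiplier have no toral pairs.

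In \eqref{eq:jordan}, the index in $\cent{G^*}s$ of the fixed points of the connected centralizer divides $|\zent G|$. The degree of a unipotent character of a connected group is a product of cyclotomic factors of its order, a power of $r$, and a constant involving only bad primes. Hence, up to a factor prime to $pq$, every $\chi(1)$ is a product of values of cyclotomic factors of the order polynomial of $G$. It is divisible by $p$ if, and only if, $\Phi$ occurs in this product, and likewise for $q$.

Finally, $\norm SP/\cent SP$ is a quotient of $W=\norm G{\bT}/\cent G{\bT}$. This is a complex reflection group of order prime to $q$, whose reflection representation reduces modulo $q$ to its action on the Frattini quotient of the Sylow $q$-subgroup of $\bT^F$ (see \cite{BM}). So the reflections generating $W$ have order dividing $q-1$.
\end{proof}

Let $H$ be either $G^*$ or the group of inner-diagonal automorphisms of $S$. For $\ell\in\pi$, consider the following condition on $H$.

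\smallskip
\begin{enumerate}
\item[(C$_\ell$)] Every element of order $\ell$ in the centre of a Sylow $\ell$-subgroup of $H$ centralizes a Sylow subgroup of $H$ for the other prime in $\pi$.
\end{enumerate}
\smallskip

\noindent We call an odd prime $\ell\nmid r$ \emph{admissible} if $\ell\nmid|\zent G|$ and $(G,\ell)\neq(D_4(r),3)$.

\begin{lem}\label{lem:samed}
Let $p<q$ be odd and prime to $r$. Suppose that {\rm(C$_\ell$)} holds for every admissible $\ell\in\pi$. Then one of the following occurs.
\begin{enumerate}
\item[(i)] $G$ is a Suzuki or Ree group and $\pi$ is toral.
\item[(ii)] $G$ is not a Suzuki or Ree group and $d_p=d_q$.
\item[(iii)] $G={}^2D_{2m}(r)$ with $m\geq3$ odd, and $\{d_p,d_q\}=\{m,2m\}$. The natural module is an orthogonal sum $[V,P]\perp[V,Q]$ of two $2m$-dimensional spaces, for suitable Sylow subgroups $P$ and $Q$.
\item[(iv)] $G={}^3D_4(r)$, $p=3$ divides $r-\eps$, and $q$ divides $r^2+\eps r+1$, for some $\eps=\pm1$.
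\end{enumerate}
\end{lem}

\begin{proof}
Outside type $A$, the prime $q\geq5$ is admissible. For the Suzuki and Ree groups, (C$_q$) and the above description of the centralizers give (i). For the classical groups we use the description of the Sylow subgroups in \cite{Weir}. Elements of distinct prime power orders that commute modulo the centre commute, so we may work in the linear, unitary, symplectic or orthogonal group associated with $H$.

\smallskip
\emph{Type $A_{n-1}^\eps$.} Let $e$ and $f$ be the orders of $\eps r$ modulo $p$ and $q$. It suffices to show that $e=f$. Suppose that $f\geq2$, so that $q$ is admissible. The centre of a Sylow $q$-subgroup of $\GL_n^\eps(r)$ contains an element $t$ of order $q$ whose fixed space has dimension less than $f$. By (C$_q$), $t$ centralizes a Sylow $p$-subgroup. The centralizer of the latter is a direct product of cyclic groups of order $r^e-\eps^e$ and a group $\GL_a^\eps(r)$ with $a<e$. If $f\nmid e$, then $t\in\GL_a^\eps(r)$. So $f\leq a<e$, whereas $t$ fixes a subspace of dimension $n-a\geq e$, a contradiction. Hence $f\geq2$ implies $f\mid e$. In the same way $e\geq2$ implies $e\mid f$, and so $e=f$.

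\smallskip
\emph{Types $B$, $C$, $D$ and ${}^2D$.} Let $V$ be the natural module. For $\ell\in\pi$ and $d=d_\ell$, set $b_\ell=\mathrm{lcm}(2,d)$. Put $\tau_\ell=r^d-1$ if $d$ is odd, and $\tau_\ell=r^{d/2}+1$ if $d$ is even. A Sylow $\ell$-subgroup $R$ has the following properties.
\begin{itemize}
\item $\dim\cent VR\leq b_\ell\leq\dim[V,R]$, and the first inequality is strict unless $V$ is orthogonal of even dimension.
\item Some $t\in\zent R$ of order $\ell$ has $\cent Vt=\cent VR$.
\item The centralizer of $R$ acts on $[V,R]$ as a group of order dividing a power of $\tau_\ell$.
\end{itemize}
Assume that $d_p\neq d_q$. Take such an element $t$ in a Sylow $q$-subgroup $Q$, and let $P$ be a Sylow $p$-subgroup that it centralizes. If $q\nmid\tau_p$, then $[V,P]\leq\cent VQ$, and so
$$b_p\leq\dim[V,P]\leq\dim\cent VQ\leq b_q\leq\dim[V,Q]\leq\dim\cent VP\leq b_p.$$
Equality holds throughout. Hence $\{d_p,d_q\}=\{m,2m\}$ with $m$ odd, and $V=[V,P]\perp[V,Q]$ is a sum of two orthogonal spaces of dimension $2m$ and opposite types. This is (iii). So we may assume that $q\mid\tau_p$, and thus $d_q\mid d_p$. If $p=3$, then $\tau_p=r\pm1$ and $d_q=d_p$, contrary to assumption. If $p\geq5$, then $p$ is admissible. The same argument then gives either (iii) or $d_p\mid d_q$, and the latter is impossible.

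\smallskip
\emph{Exceptional types.} Write $d\to d'$ if $d'\neq d$ and $\Phi_{d'}$ divides the order polynomial of $\bL_d$. From the known structure of these Levi subgroups (see \cite{BMM} or \cite[Section 3.5]{GM}), there are no such pairs in types $G_2$ and $F_4$, and the others are as follows.
$$\begin{array}{c|l}
{}^3D_4&1\to3;\quad2\to6\\
E_6&2,4\to1;\quad5,8\to1,2;\quad6,12\to3\\
{}^2E_6&1,4\to2;\quad8,10\to1,2;\quad3,12\to6\\
E_7&3,7,9\to1;\quad6,14,18\to2;\quad4\to1,2;\quad5\to1,2,3;\\
&10\to1,2,6;\quad8\to1,2,4;\quad12\to1,2,3,6\\
E_8&7,14\to1,2;\quad9\to1,2,3;\quad18\to1,2,6
\end{array}$$
All targets lie in $\{1,2,3,4,6\}$, and no arrow is reversible. Let $e=d_p$ and $f=d_q$ be different. By (C$_q$) and (F2), $q$ divides $|\bL_e^F|$. So $\Phi_{fq^i}$ divides the order polynomial of $\bL_e$ for some $i\geq0$. Since $e<q$ and $q\geq5$, this forces $i=0$ and $e\to f$. If $p\geq5$, then (C$_p$) shows that $\Phi_{ep^j}$ divides the order polynomial of $\bL_f$ for some $j\geq0$. As $f$ is a target, we get $j=0$ and $f\to e$, a contradiction. Hence $p=3$ and $e\leq2$. Then either (iv) holds, or $G=E_6^\eps(r)$ with $3\mid r+\eps$ and $q\mid r-\eps$. In the last case $3$ is admissible and does not divide $|\bL_f^F|=(r-\eps)^6$. This contradicts (C$_3$) and (F2).
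\end{proof}

An $\Aut(S)$-conjugate of a character fixed by a Sylow $p$-subgroup of $\Aut(S)$ is fixed by any prescribed $p$-subgroup. So condition (b) of Theorem B has the following consequence.

\smallskip
\begin{enumerate}
\item[($*$)] If $\ell\in\pi$ and $\chi\in\Irr_{\ell'}(S)$ is fixed by a Sylow $\ell$-subgroup of $\Aut(S)$, then $\chi$ has $\pi'$-degree.
\end{enumerate}
\smallskip

\noindent The Steinberg character shows that ($*$) forces $p$ and $q$ to be prime to $r$. The semisimple characters in the next lemma were used in a similar way in \cite{GSV} and \cite[Theorem 2.1]{NRS}.

\begin{lem}\label{lem:semisimple}
Let $\ell\in\pi$ be admissible and let $t\in G^*$ have order $\ell$. Then $\cE(G,t)$ consists of characters of $S$ and is stable under a Sylow $\ell$-subgroup of $\Aut(S)$. If {\rm($*$)} holds, then so does {\rm(C$_\ell$)} for $H=G^*$.
\end{lem}

\begin{proof}
As $\ell\nmid|\zent G|$, we have $t\in[G^*,G^*]$. Moreover, the group of components of the centralizer of $t$ is an abelian $\ell$-group with no non-trivial rational points. So the geometric class of $t$ contains a single $G^*$-class, and exactly one member $\chi_t$ of $\cE(G,t)$ has degree $|G^*:\cent{G^*}t|_{r'}$.

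Since $\ell$ is admissible, some Sylow $\ell$-subgroup of $\Aut(S)$ is generated, modulo inner automorphisms, by a field automorphism $\rho$ of $\ell$-power order. It permutes the Lusztig series as the dual field automorphism permutes the semisimple classes \cite[Proposition 7.2]{Tay}. On geometric semisimple classes, the latter acts as a power map. Hence its action on the rational classes of elements of order $\ell$ has order dividing $\ell-1$, and so it is trivial. Thus $\rho$ stabilizes $\cE(G,t)$ and fixes $\chi_t$.

If $t$ is central in a Sylow $\ell$-subgroup, then $\chi_t$ has $\ell'$-degree. By ($*$), $\cent{G^*}t$ then has $\pi'$-index.
\end{proof}

\begin{prop}\label{prop:lie}
If $S$ satisfies {\rm($*$)}, then $\pi$ is toral for $S$.
\end{prop}

\begin{proof}
\emph{Step 1. The prime $p$ is odd.}

Suppose that $p=2$, so that $r$ is odd. If $q$ is admissible, then by Lemma \ref{lem:semisimple} an element of order $q$ centralizes a Sylow $2$-subgroup of the simple group $[G^*,G^*]$. By \cite[Theorem 7]{KoM}, this happens only if $S$ is $\PSL_n^\eps(r)$ with $n\geq3$ or $E_6^\eps(r)$, and $q\mid r-\eps$. If $q$ is not admissible, then the same conclusion holds, or else $G=D_4(r)$ and $q=3$.

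The group $D_4(r)$ has a unique unipotent character of degree $r(r^2+1)^2$. This degree is even and prime to $3$, contrary to ($*$). In $E_6^\eps(r)$ there are unipotent characters whose degrees are congruent to $\pm6$ and $\pm20$ modulo $r-\eps$, namely those labelled by $\phi_{6,1}$ and $\phi_{20,2}$, or their Ennola duals. Both degrees are even and one is prime to $q$, contrary to ($*$) and (F4). In $\PSL_n^\eps(r)$, the degree of the unipotent character labelled by a partition is congruent modulo $r-\eps$, up to sign, to that of the corresponding character of $\Sy_n$. As $2q\mid r-\eps$, we obtain $\Irr_{2'}(\Sy_n)=\Iq(\Sy_n)$. This contradicts Corollary \ref{cor:sym}.

\smallskip
\emph{Step 2. We may assume that case {\rm(ii)} of Lemma \ref{lem:samed} holds.}

Lemma \ref{lem:samed} applies by Lemma \ref{lem:semisimple}, and in case (i) we are done. In case (iv), $S$ has a unipotent character of degree $\frac12r^3(r-\eps)^2(r^4-r^2+1)$. This is divisible by $3$ and prime to $q$, contrary to ($*$) and (F4).

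In case (iii), let $t\in G^*$ have order $p$, and let $\eta=\pm1$ be such that $q\mid r^m-\eta$. The centralizer of $t$ has $p'$-index and semisimple part of type $D_m^\eta$. It has a unique unipotent character of degree
$$r\,(r^m-\eta)(r^{m-2}+\eta)/(r^2-1),$$
and this number is divisible by $q$ but not by $p$. By Lemma \ref{lem:semisimple}, the corresponding member of $\cE(G,t)$ is fixed by a Sylow $p$-subgroup of $\Aut(S)$. This contradicts ($*$).

\smallskip
\emph{Step 3. Conclusion.}

Let $d=d_p=d_q$ and $W=W_d$. By (F1), it suffices to prove that $|W|$ is prime to $pq$. Assume the contrary. If $G=D_4(r)$ and $p=3$, then $W$ is the Weyl group, which has a character $\varphi$ of degree $3$. Then $\gamma_\varphi$ contradicts ($*$) for $\ell=q$. In all other cases, (F3), (F4) and ($*$) give
$$\Ip(W)=\Iq(W).$$
In particular, if $q\nmid|W|$, then $W$ has a normal Sylow $p$-subgroup.

If $G$ is classical, then $W$ is a reflection group $G(m,1,w)$ or $G(m,2,w)$ with $m\mid2d$. As $m$ is prime to $pq$, we have $w\geq p$. Since $\Sy_w$ is a quotient of $W$, Corollary \ref{cor:sym} gives $w=p=3$. Then $W$ has a normal Sylow $3$-subgroup, which forces $W=\Sy_3$ and $G=\SL_3^\eps(r)$.

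If $G$ is exceptional, then by the list in \cite{BMM} either $d\leq2$ and $W$ is an exceptional Weyl group, or $(G,d,p)=(E_8(r),4,5)$ and $W=G_{31}$. If $q$ divides $|W|$, then $\pi\subseteq\{3,5,7\}$ and $W$ is of type $E_6$, $E_7$ or $E_8$. These groups have irreducible characters of degree $6$, of degrees $7$ and $27$, and of degrees $28$ and $35$, respectively. In each case one of them is divisible by exactly one prime in $\pi$, a contradiction. So $W$ has a non-trivial normal Sylow $p$-subgroup, which forces $p=3$ and $W=W(G_2)$.

We are left with $G=\SL_3^\eps(r)$, $G_2(r)$ or ${}^3D_4(r)$, where $p=3$ and $3q\mid r-\eps$. Let $t$ be an element of order $q$ in a long root subgroup $\SL_2(r)$ of $G^*$. The number $|G^*:\cent{G^*}t|_{r'}$ equals
$$(r+\eps)(r^2+\eps r+1),\qquad\frac{r^6-1}{r-\eps},\qquad(r+\eps)(r^8+r^4+1),$$
respectively. It is prime to $q$ and divisible by $3$, which contradicts Lemma \ref{lem:semisimple}.
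\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:altspor}, we may assume that $S$ is of Lie type. Clearly (a) implies (b), and (b) implies (d) by Proposition \ref{prop:lie}. By Lemma \ref{lem:toral}, (d) implies (a), (c) and the assertion on $\hat S$.

Assume (c). By Theorem \ref{thm:MN}, $p$ and $q$ are odd and prime to $r$, and $G$ has abelian Sylow $p$- and $q$-subgroups. As $G$ is perfect, neither prime divides $|\zent G|$. So (C$_p$) and (C$_q$) hold in the group of inner-diagonal automorphisms of $S$, and Lemma \ref{lem:samed} applies. In case (iv), the Sylow $3$-subgroups are not abelian. In case (iii), $\cent SP$ contains a quasi-simple group of type $D_m^{\pm}$ of order divisible by $q$, so $\norm SP$ has no normal Sylow $q$-subgroup. Hence (i) or (ii) holds, and $\pi$ is toral by (F1).
\end{proof}

\section{Covering groups}

For a group $T$ and $R\in\Syl_\ell(T)$, the normalizer $\norm TR$ acts linearly on the Frattini quotient of $R$. Let $\delta_\ell(T)$ be the order of the image of the resulting determinant map $\norm TR\to\mathbb{F}_\ell^\times$. If $R\neq1$ is cyclic, then $\delta_\ell(T)=|\norm TR:\cent TR|$.

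\begin{lem}\label{lem:det}
Let $T$ be a composition factor of a subgroup of $\pi'$-index in a $\pi$-linked group, and suppose that $pq$ divides $|T|$. Then $p$ and $q$ are odd, $T$ has abelian Sylow $p$- and $q$-subgroups, and
$$\delta_p(T)\mid q-1,\qquad\delta_q(T)\mid p-1.$$
\end{lem}

\begin{proof}
A subgroup of $\pi'$-index meets every subnormal subgroup in a subgroup of $\pi'$-index. Intersecting with a composition series, we see that $T$ is a composition factor of a subgroup $U$ of $\pi'$-index in a simple group $S$, which is $\pi$-linked by Lemma \ref{lem:linked}. By Theorem B, $p$ and $q$ are odd. Also $\delta_p(S)$ divides $q-1$. This follows from Lemma \ref{lem:toral} if $S$ is of Lie type, and from $\delta_3(J_1)=\delta_5(J_1)=2$ otherwise.

Let $P\in\Syl_p(U)$, and use bars for images in $U/\mathbf{O}_{p'}(U)$. By Theorem \ref{thm:KS}, $T$ is a direct factor of $\mathbf{O}^{p'}(\overline U)$. So $\overline P=P_1\times P_2$, where $P_1\in\Syl_p(T)$ and $P_2$ centralizes $T$. Every element of $\norm T{P_1}$ normalizes $\overline P$, and has the same determinant for $\overline P$ as for $P_1$. It also lifts to $\norm UP\leq\norm SP$. Hence $\delta_p(T)$ divides $\delta_p(S)$. The argument is symmetric in $p$ and $q$.
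\end{proof}

\begin{thm}\label{thm:covers}
Let $T$ be as in Lemma \ref{lem:det}. Let $X$ be a quasi-simple group such that $X/\zent X\cong T$ and $\zent X$ is a $\pi'$-group, and let $\lambda\in\Irr(\zent X)$. If $\Ip(X|\lambda)=\Iq(X|\lambda)$, then $T$ has a nilpotent Hall $\pi$-subgroup.
\end{thm}

\begin{proof}
We may assume that $\lambda$ is faithful and, by Theorem \ref{thm:NRS}, that $\zent X\neq1$. Recall that $p<q$.

\smallskip
\emph{Case 1. $T=\Al_n$ with $n\geq7$.}

A Sylow $q$-subgroup of $T$ is generated by disjoint $q$-cycles. Let $g\in\Sy_n$ be a $(q-1)$-cycle that normalizes one of them and fixes all other points. Its determinant has order $q-1$, and $g^2\in T$. So $(q-1)/2$ divides $p-1$ by Lemma \ref{lem:det}. Hence $q=2p-1$, and $q\equiv1\pmod4$. If $n\geq q+2$, we can multiply $g$ by a transposition of two fixed points of the Sylow subgroup, or by a permutation swapping two of the $q$-cycles. The product is even and its determinant still has order $q-1$, contrary to Lemma \ref{lem:det}.

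Thus $n\in\{2p-1,2p\}$, so $n\geq13$ and $X=2.\Al_n$. By Schur's formula \cite{HH}, for $0<k<n/2$ there is a faithful irreducible character of $X$ whose degree, up to a power of $2$, equals
$$\binom nk\frac{n-2k}{n}.$$
For $n=q$ and $k=(p-1)/2$, this is divisible by $p$ but not by $q$. For $n=2p$ and $k=2$, it equals $q(p-2)$. So this case does not occur.

\smallskip
\emph{Case 2. $X$ is a quotient of a group $G$ as in Section 3.}

If the defining characteristic lies in $\pi$, then $T=\PSL_2(r)$, as its Sylow subgroups for that prime are abelian. Then $X=\SL_2(r)$ has faithful irreducible characters of degrees $r+1$ and $r-1$. One of these degrees is divisible by exactly one prime in $\pi$, a contradiction. So $p$ and $q$ are prime to $r$. They do not divide $|\zent G|$ either. Indeed, since the Sylow subgroups of $T$ are abelian, the only other possibility is that $G=\SL_3^\eps(r)$ and $p=3$, and then $\zent X=1$.

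We claim that (C$_p$) holds in $G^*$. Some $\chi\in\Ip(G)$ lies over $\lambda$, say $\chi\in\cE(G,s)$. By \eqref{eq:jordan}, $s$ centralizes a Sylow $p$-subgroup $P^*$ of $G^*$. Let $t\in\zent{P^*}$ have order $p$, and let $u=s_{p'}t$, where $s_{p'}$ is the $p'$-part of $s$. All $p$-elements of $G^*$ lie in $[G^*,G^*]$, so the characters in $\cE(G,u)$ lie over $\lambda$. One of them has degree $|G^*:\cent{G^*}u|_{r'}$, which is prime to $p$ and hence also to $q$. As $\cent{G^*}u\leq\cent{G^*}t$, the claim follows. By symmetry, (C$_q$) holds.

Since $\zent G\neq1$, we are in case (ii) or (iii) of Lemma \ref{lem:samed}. In case (ii), a Sylow torus contains Sylow $p$- and $q$-subgroups of $G$ by (F1). In case (iii), such subgroups act on orthogonal summands, and again they commute.

\smallskip
\emph{Case 3. The remaining groups.}

We treat $\PSL_2(4)$, $\PSL_3(2)$, $\PSU_4(2)$ and $\PSL_4(2)$ as $\PSL_2(5)$, $\PSL_2(7)$, $\mathrm{PSp}_4(3)$ and $\Al_8$. If $T=\Al_6$, then $\pi=\{3,5\}$ and Case 2 applies. The other simple groups with a non-trivial sporadic or an exceptional Schur multiplier are listed below, together with the odd primes $\ell$ for which their Sylow subgroups are non-trivial and abelian. A subscript on $\ell$ is a divisor of $\delta_\ell(T)$. For Sylow subgroups of prime order, it is read off from the number of classes of elements of order $\ell$ in \cite{Atl}. For $\ell=7$ in $F_4(2)$ and ${}^2E_6(2)$, it comes from an element acting on the Sylow subgroup $C_7\times C_7$ as a scalar of order $3$.
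{\small
$$\begin{array}{l|l||l|l}
M_{12}&5,\ 11_5&\PSL_3(4)&3,\ 5_2,\ 7_3\\
M_{22}&3,\ 5_4,\ 7_3,\ 11_5&\PSU_4(3)&5,\ 7_3\\
J_2&5,\ 7_6&\PSU_6(2)&5,\ 7_6,\ 11_5\\
J_3&5,\ 17_8,\ 19_9&\Sp_6(2)&5,\ 7_6\\
HS&3,\ 7_6,\ 11_5&\Omega_7(3)&5,\ 7_6,\ 13_6\\
McL&7,\ 11_5&\Omega_8^+(2)&5,\ 7_6\\
Ru&7,\ 13_{12},\ 29_{14}&G_2(3)&7,\ 13_6\\
Suz&5,\ 7_6,\ 11_{10},\ 13_6&G_2(4)&5,\ 7_6,\ 13_6\\
O'N&3,\ 5_4,\ 11_{10},\ 19_6,\ 31_{15}&F_4(2)&5,\ 7_3,\ 13_{12},\ 17_8\\
Co_1&7,\ 11_{10},\ 13_{12},\ 23_{11}&{}^2B_2(8)&5_4,\ 7_2,\ 13_4\\
Fi_{22}&5,\ 7_6,\ 11_5,\ 13_6&{}^2E_6(2)&5,\ 7_3,\ 11_5,\ 13_{12},\ 17_8,\ 19_9\\
Fi_{24}'&\multicolumn{3}{l}{5,\ 11_{10},\ 13_{12},\ 17_{16},\ 23_{11},\ 29_{14}}\\
B&\multicolumn{3}{l}{7,\ 11_{10},\ 13_{12},\ 17_{16},\ 19_{18},\ 23_{11},\ 31_{15},\ 47_{23}}
\end{array}$$}%
Lemma \ref{lem:det} leaves only three possibilities:
\begin{enumerate}
\item[(1)] $\pi=\{7,13\}$ and $T$ is $Suz$, $Fi_{22}$, $\Omega_7(3)$, $G_2(3)$ or $G_2(4)$;
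\item[(2)] $\pi=\{5,13\}$ and $T={}^2B_2(8)$;
\item[(3)] $\pi=\{3,5\}$ and $T=\PSL_3(4)$.
\end{enumerate}
The Sylow $q$-normalizer of $T$ is the Frobenius group $13{:}6$, $13{:}4$ or $5{:}2$, respectively. Its Sylow subgroups are cyclic, so $\lambda$ extends to its preimage in $X$. By Theorem \ref{thm:CS}, $|\Iq(X|\lambda)|$ equals $8$, $7$ or $4$, respectively.

In (1) and (2) we have $|X|_p=p$. So $\Ip(X|\lambda)$ is a union of $p$-blocks of defect one, and each of these has $e+(p-1)/e$ characters for some divisor $e$ of $p-1$. However, $8$ is not a sum of numbers from $\{5,7\}$, and $7$ is not a sum of numbers from $\{4,5\}$. In (3), $\zent X$ is a $2$-group and the Sylow $3$-normalizer of $T$ is $3^2{:}Q_8$. Since $Q_8$ has trivial Schur multiplier, $\lambda$ extends to the preimage of this normalizer. So $|\Irr_{3'}(X|\lambda)|=k(3^2{:}Q_8)=6\neq4$. Hence Case 3 does not occur, and the proof is complete.
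\end{proof}

\end{document}
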